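\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem*{propositionu}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\isomto}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title{Local Tate duality for syntomic cohomology by d\'evissage}
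\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of Laurent series over a finite field of characteristic $p$.
We give a short proof of Lazda's local Tate duality theorem for the syntomic
cohomology of lisse $F$-gauges over $k$. Modulo $p$, every such $F$-gauge is built
from one-dimensional skyscrapers and a single Tate twist. For the twist, both sides
of the duality vanish. For a skyscraper, the duality is the residue pairing on $k$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be a local field of characteristic $p$. Tate's duality theorem for the
Galois cohomology of $k$ applies to finite modules of order prime to $p$
\cite[Chapter I, Corollary 2.3]{Mil86}. To include $p$-torsion, Shatz \cite{Sha64}
replaced Galois modules by finite flat group schemes, and finite cohomology groups by
locally compact ones. Kato \cite{Kat86} later developed a duality theory for
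logarithmic de Rham--Witt sheaves. Another supply of $p$-adic coefficients comes from
the $F$-gauges of Fontaine--Jannsen \cite{FJ21}, in the $\cD$-module form given to
them by Dodd \cite{Dod22}. Lazda has defined condensed syntomic cohomology with these
coefficients, and proved the following result \cite[Theorem 8.1]{Laz26}.

\begin{theoremu}[\ref{theo: main}]
For every lisse $F$-gauge $M$ over $k$, the map
\[
\RG_{\rm Syn}(k,M^\vee(1)[2])\longrightarrow \RHom_{\Z_p}(\RG_{\rm Syn}(k,M),\Z_p)
\]
given by cup product and trace is an equivalence of complexes of condensed
$\Z_p$-modules.
\end{theoremu}

The proof in \cite{Laz26} analyses the pairing for a general $M$. It introduces a
second dual, the Matlis dual, relates it to $M^\vee$ by a fibre sequence, and proves
a duality theorem for Nygaard cohomology. It then inverts Frobenius on de Rham
cohomology, by means of a condensed version of Shiho's Frobenius descent to level
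$-1$ \cite{Shi15}. Finally it identifies this inverse with an adjoint, in order to
match two fibre sequences.

The purpose of this article is to prove the same theorem without any of these steps.
They are replaced by a piece of linear algebra. Write $k^\star=k[f,v]/(fv)$ for the
unit $F$-gauge modulo $p$, and $\delta=k^\star/(f,v)$ for the \emph{skyscraper}, which
is a copy of $k$ in graded degree $0$.

\begin{propositionu}[\ref{prop: devissage}]
If $M$ is a lisse $F$-gauge, then $M/p$ can be obtained from $k^\star(-1)$ and the
twists $\delta(j)$ by finitely many shifts and cofibres.
\end{propositionu}

Since the duality map is natural in $M$, only these objects need to be examined. The
twist $-1$ is chosen because both sides of the theorem then vanish, one trivially and
the other by the Cartier isomorphism for $k$. Both sides also vanish for $\delta(j)$
unless $j\in\{0,1\}$, and in these two cases the pairing is
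$(a,b)\mapsto\pm\Tr_{\F/\F_p}\Res(ab\,{\rm d}t)$ on $k=\F(\!(t)\!)$. In particular, we
never describe the dual of a general lisse $F$-gauge, nor use that it is dualisable.

The definitions below are those of \cite{Laz26}, but no result of that paper is
assumed beyond the construction of the categories and functors in the statement. Our
proof shares four elementary ingredients with Lazda's, and we include their proofs:
the nilpotence of $v\partial$ modulo $p$, the explicit syntomic complex, the
construction of the trace, and the self-duality of $k$
\cite[\S\S1.3, 5.2, 7.1, 7.2]{Laz26}. Reducing a $p$-primary duality theorem to
elementary coefficients is an old method; Artin and Milne \cite{AM76}, for instance,
reduce to vector groups. Over a perfect field, gauges of finite length go back to
Ekedahl's work on dominoes \cite{Eke86} (see also \cite{Zha26}). The view of $k^\star$
as two lines crossing at the support of $\delta$ comes from the stacky theory in
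\cite[Chapter 4]{Bha22}, where duality is proved for $F$-gauges over $\F_p$. Our
contribution is the d\'evissage above, in the presence of a connection, and the
resulting proof of Lazda's theorem.

\subsection*{Overview}

In \S\ref{sec: gauges} we recall the definitions and compute the dual of $\delta$.
In \S\ref{sec: devissage} we carry out the d\'evissage.
In \S\ref{sec: cohom} we compute the cohomology of the generators.
In \S\ref{sec: trace} we recall the trace map and the self-duality of $k$.
In \S\ref{sec: duality} we prove the theorem.

\subsection*{Notations and conventions}

\begin{itemize}
\item
We write $\F$ for the residue field of $k$, and $W=W(\F)$. We fix an arbitrary Cohen
ring $C$ of $k$, an arbitrary Frobenius lift $\sigma$ on $C$, and a lift $t\in C$ of a
uniformiser. We put $a'={\rm d}a/{\rm d}t$, and define $g,u\in C$ by
\[
\sigma(t)=t^p+pg,\qquad u=\sigma(t)'/p=t^{p-1}+g'.
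\]
Differentials are identified with functions using ${\rm d}t$, so that the divided
Frobenius $\sigma/p$ on differentials becomes $a\mapsto u\sigma(a)$.
\item
Rings, modules and mapping complexes are light condensed \cite{RC26}. The condensed
structure on $C=\lim_n (W/p^n)(\!(t)\!)$ comes from the $t$-adic topology on each
term. An \emph{element} of a module is a section over the point.
\item
A $k$-module is \emph{finite dimensional} if it is isomorphic to some $k^{\oplus r}$.
Taking sections over the point is exact, so these modules obey ordinary linear
algebra, and a perfect complex of $k$-modules has finite dimensional cohomology.
\item
Complexes are objects of derived $\infty$-categories, and \emph{static} means
concentrated in cohomological degree $0$. Completeness means derived $p$-completeness,
of each graded piece if there is a grading, and $M/p=\cofib(p\colon M\to M)$. We
write $\DD=\RHom_{\Z_p}(\,\cdot\,,\Z_p)$.
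\end{itemize}

\section{The category of \texorpdfstring{$F$}{F}-gauges}\label{sec: gauges}

\subsection{Definitions}

The theorem concerns the $F$-gauges of level $0$ of \cite[\S\S1--3]{Laz26}, which we
now recall. Let $C^\star=C[f,v]/(fv-p)$, with $f$ of degree $1$ and $v$ of degree
$-1$. Let $\cD$ be the completion of the graded ring
$\bigoplus_{n\geq0}C^\star\partial^n$, in which $\partial$ has degree $1$, the
elements $f,v$ are central, and $[\partial,a]=fa'$ for $a\in C$. This is the ring
$\widehat{\cD}^{(-1,0),\star}_C$ of \cite{Laz26}. We put $\theta=v\partial$.

A \emph{gauge} is a complete complex $M=\bigoplus_iM^i$ of graded left $\cD$-modules.
Its twists are given by $M(j)^i=M^{i-j}$. We write $M^{+\infty}$ and $M^{-\infty}$ for
the completed colimits of the $M^i$ along $f$ and $v$ respectively. These are complexes
of modules over the complete rings
\[
\widehat{\cD}^{(0)}=C\langle\partial\rangle,\quad[\partial,a]=a',
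\qquad\text{and}\qquad
\widehat{\cD}^{(-1)}=C\langle\theta\rangle,\quad[\theta,a]=pa'.
\]
The canonical maps $f^\infty\colon M^i\to M^{+\infty}$ and
$v^\infty\colon M^i\to M^{-\infty}$ satisfy $f^\infty\partial=\partial f^\infty$ and
$v^\infty\partial=\theta v^\infty$. If $N$ is a $\widehat{\cD}^{(-1)}$-module, then
$\sigma^*N=C\otimes_{\sigma,C}N$ is a $\widehat{\cD}^{(0)}$-module, with
\[
\partial(a\otimes x)=a'\otimes x+au\otimes\theta x.
\]
The functor $\sigma^*$ is exact, since $1,t,\ldots,t^{p-1}$ is a basis of $C$ over
$\sigma(C)$.

\begin{definition}
An \emph{$F$-gauge} is a gauge $M$ together with a $\widehat{\cD}^{(0)}$-linear
equivalence $\phi\colon\sigma^*M^{-\infty}\isomto M^{+\infty}$. It is \emph{lisse} if
it is perfect as a complex of graded $C^\star$-modules, that is, if this complex lies
in the thick subcategory generated by the $C^\star(j)$.
\end{definition}

We put $\varphi(x)=\phi(1\otimes x)$, so that
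\begin{equation}\label{eqn: horizontal}
\partial\varphi=u\varphi\theta.
\end{equation}
The category of $F$-gauges is the equaliser of the functors $(\,\cdot\,)^{+\infty}$
and $\sigma^*(\,\cdot\,)^{-\infty}$. Thus it is stable, cofibres are computed on
underlying gauges, and its mapping complexes sit in fibre sequences
\begin{equation}\label{eqn: equaliser}
\RHom_F(M,N)\longrightarrow\RHom_{\cD}(M,N)\longrightarrow
\RHom_{\widehat{\cD}^{(0)}}(M^{+\infty},N^{+\infty}),
\end{equation}
where the second map is
$\alpha\mapsto\alpha^{+\infty}-\phi\circ\sigma^*\alpha^{-\infty}\circ\phi^{-1}$.

For both gauges and $F$-gauges, $\otimes$ denotes the completed derived tensor product
over $C^\star$, on which $\partial$ acts by the Leibniz rule. It is compatible with
$(\,\cdot\,)^{\pm\infty}$. The unit is $C^\star=\cD/\cD\partial$, with $\varphi=\sigma$
on $(C^\star)^{\pm\infty}=C$, and its twists are invertible. The \emph{dual} $M^\vee$
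of an $F$-gauge is the internal hom from $M$ to $C^\star$. We put
$k^\star=C^\star/p$.

\subsection{The skyscraper}

Let $\delta=C^\star/(f,v)$. This is $k$ in graded degree $0$, with $f,v,\partial$
acting as zero. As $\delta^{\pm\infty}=0$, it is an $F$-gauge in a unique way. Its
endomorphisms are the multiplications by elements of $k$.

\begin{lemma}\label{lemma: dual delta}
There is an equivalence of $F$-gauges $\delta^\vee\simeq\delta[-2]$.
\end{lemma}

\begin{proof}
The sequence $(f,v)$ is regular in $C^\star$, so as a gauge $\delta=A\otimes B$, where
\[
A=\cofib(f\colon C^\star(1)\to C^\star),\qquad
B=\cofib(v\colon C^\star(-1)\to C^\star).
\]
The gauges $A$ and $B$ are dualisable, with duals $A(-1)[-1]$ and $B(1)[-1]$. Hence
the gauge $\delta$ has dual $\delta[-2]$. For any $F$-gauge $N$ we have
$(N\otimes\delta)^{+\infty}=0=\delta^{+\infty}$, so \eqref{eqn: equaliser} gives
\begin{align*}
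\RHom_F(N\otimes\delta,C^\star)&=\RHom_{\cD}(N\otimes\delta,C^\star)\\
&=\RHom_{\cD}(N,\delta[-2])=\RHom_F(N,\delta[-2]),
\end{align*}
naturally in $N$.
\end{proof}

\section{D\'evissage of lisse \texorpdfstring{$F$}{F}-gauges}\label{sec: devissage}

Let $\cT$ be the smallest strictly full subcategory of $F$-gauges which contains
$k^\star(-1)$ and all the $\delta(j)$, and is closed under shifts and cofibres. If two
terms of a fibre sequence lie in $\cT$, then so does the third.

\begin{proposition}\label{prop: devissage}
If $M$ is a lisse $F$-gauge, then $M/p\in\cT$.
\end{proposition}

\begin{proof}
Call an $F$-gauge $P$ \emph{finite} if it is static and killed by $p$, each $P^i$ is
finite dimensional over $k$, and the maps
\begin{equation}\label{eqn: tails}
f\colon P^i\to P^{i+1},\qquad v\colon P^{-i}\to P^{-i-1}
\end{equation}
are isomorphisms for $i\gg0$. Its \emph{rank} is
$\dim_kP^{-\infty}=\dim_kP^{+\infty}$. The cokernel of an injection of finite
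$F$-gauges is finite, and rank is additive.

The complex $M$ is bounded, its graded pieces are perfect over $C$, and its maps
\eqref{eqn: tails} are equivalences for $i\gg0$. Indeed, these properties hold for
$C^\star(j)$ and pass to shifts, cofibres and summands. On bounded gauges with
cohomology killed by $p$, the functors $(\,\cdot\,)^{\pm\infty}$ need no completion,
and so they commute with truncation, as does $\sigma^*$. The truncations of $M/p$ are
therefore $F$-gauges, and they exhibit $M/p$ as an iterated extension of finitely many
shifts of finite $F$-gauges. It remains to show that every finite $P$ lies in $\cT$,
which we do by induction on the rank.

\smallskip
\emph{Rank zero.} Here $P$ has finite total dimension, so the commuting operators
$f,v,\partial$, which have non-zero degrees, are nilpotent. If $P\neq0$, there is
therefore a non-zero element of some $P^j$ killed by all three. It defines an injection
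$\delta(j)\to P$, and $P\in\cT$ by induction on the total dimension.

\smallskip
\emph{Positive rank.} Choose $n\geq2$ such that the maps \eqref{eqn: tails} are
isomorphisms for $i\geq n-1$. Since $fv=0$, we have $fP^{-n}=0$ and $vP^n=0$. Let
\[
L=k[v]\,v^{n-1}\oplus k[f]\,f^{n+1}\subset k^\star(-1)
\]
be the sum of the graded pieces of degree $|i|\geq n$. This is a finite sub-$F$-gauge
of rank one. The quotient has rank zero, so $L\in\cT$. By induction, it is enough to
embed $L$ in $P$.

As a $\cD$-module, the first summand of $L$ is generated by $v^{n-1}$ subject to being
killed by $f$ and $\partial$, and the second by $f^{n+1}$ subject to being killed by
$v$ and $\partial$. So a map of $F$-gauges $L\to P$ is given by elements $x\in P^{-n}$
and $y\in P^n$ with
\[
\partial x=0,\qquad\partial y=0,\qquad f^\infty y=\varphi(v^\infty x),
\]
and by the choice of $n$ it is injective if $x$ and $y$ are non-zero.

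The operator $\theta^{2n}=v^{2n}\partial^{2n}$ vanishes on $P^{-n}$, because
$\partial^{2n}P^{-n}\subset P^n$. Since $P^{-n}\neq0$, we can choose a non-zero
$x\in P^{-n}$ with $\theta x=0$. As $v$ is injective on $P^{-n+1}$, we get
$\partial x=0$. Since $f^\infty\colon P^n\to P^{+\infty}$ is an isomorphism, the third
equation defines $y$, and $y\neq0$ because $\phi$ is an isomorphism. Finally,
\eqref{eqn: horizontal} gives
\[
f^\infty\partial y=\partial\varphi(v^\infty x)=u\varphi(v^\infty\partial x)=0,
\]
and $f^\infty$ is injective on $P^{n+1}$, so $\partial y=0$.
\end{proof}

\section{Syntomic cohomology}\label{sec: cohom}

The syntomic cohomology of an $F$-gauge $M$ is
$\RG_{\rm Syn}(k,M)=\RHom_F(C^\star,M)$, which we shorten to $\RG(M)$. The cup product
is given by the tensor product of morphisms.

\begin{lemma}\label{lemma: square}
The complex $\RG(M)$ is the total fibre of the square
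\begin{equation}\label{eqn: square}
\vcenter{\xymatrix@C=4em{
M^0\ar[r]^-{\partial}\ar[d]_{f^\infty-\varphi v^\infty}&
M^1\ar[d]^{f^\infty-u\varphi v^\infty}\\
M^{+\infty}\ar[r]^-{\partial}&M^{+\infty}
}}
\end{equation}
In particular, it is complete.
\end{lemma}

\begin{proof}
Right multiplication by $\partial$ gives a free resolution $[\cD(1)\to\cD]$ of
$C^\star$. Applying $(\,\cdot\,)^{+\infty}$ and $\sigma^*(\,\cdot\,)^{-\infty}$, we get
two resolutions of $C=\sigma^*C$, namely
\[
\bigl[\widehat{\cD}^{(0)}\xrightarrow{\,\cdot\partial\,}\widehat{\cD}^{(0)}\bigr]
\qquad\text{and}\qquad
\sigma^*\bigl[\widehat{\cD}^{(-1)}\xrightarrow{\,\cdot\theta\,}\widehat{\cD}^{(-1)}\bigr].
\]
Since $\partial(1\otimes1)=u\otimes\theta$, the identity of $C$ lifts to the map from
the first to the second which sends the left generator to $u\otimes1$ and the right
generator to $1\otimes1$. With these resolutions, the second map in
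\eqref{eqn: equaliser} becomes the map from the top row of \eqref{eqn: square} to the
bottom row.
\end{proof}

For skyscrapers the bottom row is zero, and we read off
\begin{equation}\label{eqn: cohom delta}
\RG(\delta)=k,\qquad\RG(\delta(1))=k[-1],\qquad
\RG(\delta(j))=0\quad\text{for }j\neq0,1.
\end{equation}

\begin{lemma}\label{lemma: acyclic}
We have $\RG(k^\star(-1))=0$ and $\RG(k^\star(2))=0$.
\end{lemma}

\begin{proof}
For $k^\star(-1)$, the top row of \eqref{eqn: square} has terms $kf$ and $kf^2$. On
these, $f^\infty$ is an isomorphism and $v^\infty=0$. So both vertical maps are
isomorphisms.

For $k^\star(2)$, the terms are $kv^2$ and $kv$. On these, $\partial=0$ and
$f^\infty=0$. Up to sign, the map between the rows is therefore
\[
\bigl[k\xrightarrow{\,0\,}k\bigr]\longrightarrow
\bigl[k\xrightarrow{{\rm d}/{\rm d}t}k\bigr],\qquad(a,b)\mapsto(a^p,ub^p).
\]
This is a quasi-isomorphism by Cartier's calculation. Namely,
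$k=\bigoplus_{i=0}^{p-1}t^ik^p$ topologically, and hence as a condensed group. The map
${\rm d}/{\rm d}t$ kills $k^p$, and takes $t^ik^p$ isomorphically to $t^{i-1}k^p$ for
$0<i<p$. Its kernel is thus $k^p$ and its cokernel is $t^{p-1}k^p$, and it remains to
note that $ub^p=t^{p-1}b^p+(gb^p)'$.
\end{proof}

\section{The trace map and Pontryagin duality}\label{sec: trace}

\subsection{The trace map}

Let $\Res\colon C\to W$ take the coefficient of $t^{-1}$. It kills derivatives, and
satisfies $\Res(u\sigma(a))=\sigma(\Res a)$. By semilinearity and continuity, it is
enough to check this identity for $a=t^n$. As $W$ is torsion-free, it follows for
$n\neq-1$ and for $n=-1$ respectively from
\[
p(n+1)\,u\sigma(t)^n=\bigl(\sigma(t)^{n+1}\bigr)',\qquad
p\,u\sigma(t)^{-1}=pt^{-1}+\bigl(\log(1+pgt^{-p})\bigr)'.
\]
For $M=C^\star(1)$, the bottom right corner of \eqref{eqn: square} is $C$, and the two
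maps into it are $a\mapsto a'$ and $a\mapsto a-u\sigma(a)$. Both are killed by
$\Tr_{W/\Z_p}\circ\Res$, which therefore defines the \emph{trace map}
\[
\Tr\colon\RG(C^\star(1)[2])\to\Z_p
\]
of \cite[\S7.2]{Laz26}. Its reduction $\RG(k^\star(1)[2])\to\F_p$ is given on the same
corner by
\[
\lambda=\Tr_{\F/\F_p}\circ\Res\colon k\to\F_p.
\]

\subsection{Pontryagin duality for \texorpdfstring{$k$}{k}}

We use two basic facts about light condensed abelian groups, due to Clausen and
Scholze. First, countable products are exact \cite[Theorem 2.3.3]{RC26}. Second, the
natural map $\bigoplus_\N\Z\to\RHom_\Z(\prod_\N\Z,\Z)$ is an equivalence; see
\cite[Lecture V]{Sch26}, and \cite[\S3.2]{RC26} for the light setting. These give
\begin{equation}\label{eqn: sum product}
\textstyle
\RHom_{\F_p}(\bigoplus_\N\F_p,\F_p)=\prod_\N\F_p,\qquad
\RHom_{\F_p}(\prod_\N\F_p,\F_p)=\bigoplus_\N\F_p,
\end{equation}
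the latter by reduction modulo $p$. For any complex $N$, let
$\beta\colon N/p\to N[1]$ be the Bockstein map.

\begin{lemma}\label{lemma: pontryagin}
Multiplication on $k$, followed by $\beta\lambda\colon k\to\Z_p[1]$, induces an
equivalence $k\isomto\DD(k)[1]$.
\end{lemma}

\begin{proof}
The map $\beta$ identifies $\F_p$ with $\DD(\F_p)[1]$, and so by adjunction identifies
$\RHom_{\F_p}(k,\F_p)$ with $\DD(k)[1]$. We must therefore show that $\lambda(ab)$
induces an equivalence $k\isomto\RHom_{\F_p}(k,\F_p)$. Write
$k=\bigoplus_{i<0}\F t^i\oplus\prod_{i\geq0}\F t^i$. The pairing between $\F t^i$ and
$\F t^j$ is perfect if $i+j=-1$ and zero otherwise, so the claim is
\eqref{eqn: sum product}.
\end{proof}

\section{Local Tate duality}\label{sec: duality}

For any $F$-gauge $M$, lisse or not, the cup product, the evaluation map
$M\otimes M^\vee\to C^\star$ and the trace define a map
\[
\eta_M\colon\RG(M^\vee(1)[2])\longrightarrow\DD\,\RG(M).
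\]
This is a natural transformation between exact contravariant functors of $M$.

\begin{theorem}[Lazda]\label{theo: main}
If $M$ is a lisse $F$-gauge over $k$, then $\eta_M$ is an equivalence of complexes of
condensed $\Z_p$-modules.
\end{theorem}

\subsection{Duality for skyscrapers}

We begin with the one case in which a pairing has to be computed.

\begin{lemma}\label{lemma: skyscraper}
The map $\eta_{\delta(j)}$ is an equivalence for every $j\in\Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: dual delta} we have $\delta(j)^\vee(1)[2]\simeq\delta(1-j)$. If
$j\neq0,1$, then the source and target of $\eta_{\delta(j)}$ vanish by
\eqref{eqn: cohom delta}. So let $j\in\{0,1\}$.

Consider the exact sequence of gauges
\[
0\to k^\star\to k^\star/v\oplus k^\star/f\to\delta\to0,
\]
in which the middle term is $k[f]\oplus k[v]$, and the second map is the difference of
the constant terms. The first map is an isomorphism in non-zero degrees, so the middle
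term inherits a Frobenius structure, and this is a sequence of $F$-gauges. Twist it by
$1$, and let $c\colon\delta(1)\to k^\star(1)[1]$ be the connecting map. A section $a$ of
$\rH^1\RG(\delta(1))=k$ lifts to the cochain $(a,0)$ in the top right corner of
\eqref{eqn: square}. Since $f^\infty(a,0)=a$ and $v^\infty(a,0)=0$, the map $c$ sends
$a$ to the class of $\pm a$ in the bottom right corner, whose trace is
$\pm\lambda(a)\in\F_p$. Put
\[
\epsilon=\beta c\colon\delta(1)\to C^\star(1)[2].
\]
By naturality of the Bockstein, $\Tr\circ\,\RG(\epsilon)\colon k[-1]\to\Z_p$ is the
shift of $\pm\beta\lambda$.

Next, let $\mu\colon\delta(j)\otimes\delta(1-j)\to\delta(1)$ be multiplication, that is,
the truncation map to $\rH^0$. Cup product followed by $\mu$ is a pairing
\[
k[-j]\otimes^{\mathbf L}_{\Z_p}k[j-1]\to k[-1].
\]
Such a pairing amounts to a continuous bilinear map $k\times k\to k$, so it is
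determined by its values on elements. An element $a$ of $\RG(\delta)=k$ is the morphism
$C^\star\to\delta$ with $1\mapsto a$. Tensoring this morphism with $\delta(1)$ and
composing with $\mu$ gives multiplication by $a$ on $\delta(1)$. Up to sign, the pairing
is therefore multiplication on $k$.

Now let $\iota\colon\delta(1-j)\to\delta(j)^\vee(1)[2]$ be adjoint to $\epsilon\mu$. The
two calculations show that $\eta_{\delta(j)}\circ\RG(\iota)$ is, up to shift and sign,
the equivalence of Lemma \ref{lemma: pontryagin}. In particular, $\iota\neq0$. But the
target of $\iota$ is equivalent to its source $\delta(1-j)$, whose endomorphisms form a
field. Hence $\iota$ is an equivalence, and therefore so is $\eta_{\delta(j)}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo: main}}

Consider the exact contravariant functor $K(M)=\cofib(\eta_M)$. It vanishes on every
$\delta(j)$ by Lemma \ref{lemma: skyscraper}. Since $k^\star(-1)=C^\star(-1)/p$, we have
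$k^\star(-1)^\vee(1)\simeq k^\star(2)[-1]$, so $K$ also vanishes on $k^\star(-1)$ by
Lemma \ref{lemma: acyclic}. Hence $K$ vanishes on $\cT$.

If $M$ is lisse, Proposition \ref{prop: devissage} now gives $K(M/p)=0$. In other words,
$p$ acts invertibly on $K(M)$. But $K(M)$ is complete: the source of $\eta_M$ is complete
by Lemma \ref{lemma: square}, and the target is complete because $\Z_p$ is. Therefore
$K(M)=0$. \qed

\end{document}
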